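\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}
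\newcommand{\HH}{\mathrm{HH}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\sHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{On equivariant derived categories of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, in every dimension, when the equivariant category of a finite group action on the derived category of a twisted abelian variety is again the derived category of a twisted abelian variety. For elliptic curves this recovers a theorem of Beckmann and Oberdieck. An effective action has this property if and only if it is trivial on cohomology, unless the abelian variety contains up to isogeny the square of an elliptic curve with complex multiplication by a field of discriminant $\not\equiv 1 \bmod 24$. In each of the excluded isogeny classes there are further actions, which we characterize by a numerical condition.
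\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The quotient of an abelian variety by a finite group of translations is an abelian variety. Beckmann and Oberdieck proved a categorical form of this fact in dimension one: if a finite group acts on the derived category of an elliptic curve and fixes the holomorphic $1$-form, then the equivariant category is a finite sum of derived categories of elliptic curves \cite[Thm.\ 7.1]{BO}. In higher dimension it is not enough to fix the volume form, since the involution $-1$ of an abelian surface leads to a K3 surface. In this paper we find the exact range of actions for which the conclusion holds.

Let $A$ be a complex abelian variety of dimension $n$, let $\alpha$ be a Brauer class on $A$, and let a finite group $G$ act on $\CD=D^b(A,\alpha)$ by auto-equivalences $\rho_g$. The action is \emph{cohomologically trivial} if $G$ acts trivially on $\HH_\bullet(\CD)\cong H^\ast(A,\BC)$, and \emph{Calabi--Yau} if $G$ acts trivially on the line $\HH_n(\CD)\cong H^{n,0}(A)$. It is \emph{effective} if $\rho_g\not\cong\id$ for $g\ne1$. The equivariant category $\CD_G$ of any action is a finite sum of equivariant categories of effective actions (Lemma~\ref{lem:effective}), and the latter are indecomposable.

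We call $A$ \emph{exceptional} if it contains an abelian surface isogenous to $E\times E$, where $E$ is an elliptic curve with complex multiplication by a field of discriminant $\not\equiv1\bmod 24$.

\begin{thm}\label{thm:A}
Let a finite group $G$ act on $\CD=D^b(A,\alpha)$.
\begin{enumerate}
\item[(a)] If the action is cohomologically trivial, then $\CD_G\cong\bigoplus_i D^b(A_i,\alpha_i)$ for finitely many twisted abelian varieties, with $A_i$ isogenous to $A$.
\item[(b)] Let the action be effective and let $A$ be non-exceptional. If $\CD_G$ is the derived category of a twisted abelian variety, then the action is cohomologically trivial.
\item[(c)] Every exceptional abelian variety is isogenous to one for which the implication in \textup{(b)} fails, with $\alpha=0$ and $G$ cyclic.
\end{enumerate}
\end{thm}

The additional actions come from \emph{reflections}. By this we mean Calabi--Yau auto-equivalences $\Phi\not\cong\id$ of finite order for which
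\[ \HH^1(\CD,\Phi)=\Hom(\id,\Phi[1])\neq0. \]
Put $V=\HH^1(\CD)$, a vector space of dimension $2n$. Our main result covers all abelian varieties.

\begin{thm}\label{thm:B}
Let a finite group $G$ act effectively on $\CD=D^b(A,\alpha)$. Then $\CD_G\cong D^b(A',\alpha')$ for a twisted abelian variety $(A',\alpha')$ if and only if the action is Calabi--Yau and
\begin{equation}\label{eq:criterion}
\sum_{[g]}\dim\HH^1(\CD,\rho_g)^{C(g)}=\dim V/V^G .
\end{equation}
Here $[g]$ runs over the conjugacy classes of reflections in $G$, and $C(g)$ is the centralizer of $g$. In this case $A'$ is isogenous to $A$.
\end{thm}

The necessity of these conditions is easy. For the converse one has to produce a variety, although the action need not preserve any geometric structure on $A$. In particular, the theorem excludes the non-commutative deformations of abelian varieties (see \cite[Ex.\ 3.20]{Pertusi}), which have the same Hochschild cohomology.

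To a reflection $g$ we attach in Section~\ref{sec:sectors} a definite lattice $N_g$ with an action of $g$. These data determine the dimension of $\HH^1(\CD,\rho_g)$. We do not list the solutions of \eqref{eq:criterion} for all groups, but for groups of prime order the list is short.

\begin{cor}\label{cor:prime}
Let a group $G$ of prime order $\ell$ act on $\CD=D^b(A,\alpha)$, non-trivially on cohomology. Then $\CD_G$ is the derived category of a twisted abelian variety if and only if $G$ is generated by a reflection $g$ with
\[ (\ell,\rk N_g,|\disc N_g|)\in\{(2,4,4),\ (3,4,9),\ (3,6,3),\ (7,6,7)\}. \]
\end{cor}

These are the ranks and discriminants of the root lattices $D_4$, $A_2^{2}$, $E_6$ and $A_6$.

The paper is organized as follows. In Section~\ref{sec:families} we study abelian varieties of auto-equivalences of a Calabi--Yau category, and the quadratic form defined by their commutators.

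In Section~\ref{sec:abelian type} we recognize twisted abelian varieties by means of this form.

In Section~\ref{sec:sectors} we compute Hochschild cohomology with coefficients in an auto-equivalence of finite order, and show that reflections force complex multiplication.

Section~\ref{sec:reflection groups} contains the main step. For a group generated by reflections we determine the isogeny type of the new auto-equivalences of $\CD_G$, and the sign of the commutator form on them. The tool is a stability condition on a category of endofunctors.

In Section~\ref{sec:proofs} we prove the results stated above.

Several earlier works are close to ours. Part (a) of Theorem~\ref{thm:A} is the easy case and may be known to experts. Perry \cite{Perry2} shows that equivariant categories of subgroups of $A\times\widehat A$ are of geometric origin, and Li, Lu and Tang \cite{LLT} use equivariant categories to relate isogenous twisted abelian varieties. Symplectic actions on surfaces are studied in \cite{BO2}, under an assumption on the fixed locus in a moduli space. For twisted abelian varieties the commutator form and its isotropic subvarieties go back to Polishchuk \cite{Po1}; see also \cite{Orlov,LLT,Lane}. Section~\ref{sec:abelian type} carries ideas from these papers over to abstract categories. The index computation in Section~\ref{sec:sectors} is related to \cite{Po3}. The multiplicity formula proved there is the one used by Narain, Sarmadi and Vafa for asymmetric orbifolds \cite{NSV}, and the lattices in our examples occur among the torus sigma models of \cite{Volpato}.

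\subsection{Conventions}\label{subsec:conventions}
We work over $\BC$. Categories are idempotent complete pre-triangulated dg-categories. Functors and group actions are taken in the dg-sense, which is no restriction for $D^b(A)$ by \cite[Lem.\ 2.4]{BO}. Sheaf operations are derived. For an abelian variety $T$ we identify $\HH_i(T)=\bigoplus_{p-q=i}H^{p,q}(T)$, compatibly with Fourier--Mukai transforms \cite{MS}.

A category $\CC$ is \emph{connected} if $\HH^{<0}(\CC)=0$ and $\HH^0(\CC)=\BC$. It is \emph{Calabi--Yau of dimension $n$} if it is smooth, proper and connected, with Serre functor $[n]$. Then cap product with a generator of $\HH_n(\CC)$ identifies $\HH^i(\CC)$ with $\HH_{n-i}(\CC)$. The spaces $\HH_{\pm n}(\CC)$ are dual lines, and $\HH_i(\CC)=0$ for $|i|>n$. The category of endofunctors $\End(\CC)=\CC^{\mathrm{op}}\otimes\CC$ is Calabi--Yau of dimension $2n$.

For a $G$-action on $\CC$ we write $p\colon\CC_G\to\CC$ for the forgetful functor and $q$ for its two-sided adjoint, so that $pq=\bigoplus_g\rho_g$. By \cite[Thm.\ 4.4, Lem.\ 4.7]{Perry},
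\begin{equation}\label{eq:perry}
\HH^\bullet(\CC_G)=\Big(\bigoplus_{g\in G}\HH^\bullet(\CC,\rho_g)\Big)^G,\qquad \End(\CC_G)=\End(\CC)_{G\times G},
\end{equation}
where the forgetful functor of the last category is $X\mapsto pXq$. If $\CC$ and the action are Calabi--Yau and $\CC_G$ is connected, then $\CC_G$ is Calabi--Yau of the same dimension \cite[Rem.\ 6.4, Lem.\ 6.5]{BO}.

Finally, $\Nil_k(\CT)=D^b_{\{0\}}(\mathbb A^k)\otimes\CT$ is the category of objects of $\CT$ with $k$ commuting nilpotent endomorphisms. A bounded $t$-structure on $\CT$ lifts to $\Nil_k(\CT)$ along the forgetful functor. Every object of the new heart is an iterated extension of objects of the old heart with zero endomorphisms.

\section{Families of auto-equivalences}\label{sec:families}
Let $\CC$ be a Calabi--Yau category of dimension $n$.

\subsection{The commutator form}
The auto-equivalences of $\CC$ form a $\BG_m$-gerbe over a group scheme $\Aut(\CC)$, locally of finite type, with Lie algebra $\HH^1(\CC)$; see \cite[Sec.\ 3]{TV} and \cite[Prop.\ 8.2]{HP}. We write $\tau_b$ for the functor given by a point $b$ of the identity component $\Aut^0(\CC)$.

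Let $T\to\Aut^0(\CC)$ be a homomorphism from an abelian variety. Its image is central. The gerbe gives a twisted family $\CK$ of auto-equivalences over $T$, and on $T\times T$ we have
\[ \CK_x\circ\CK_y\cong\Lambda\otimes(\CK_y\circ\CK_x) \]
for a line bundle $\Lambda$ which is trivial on both axes. It defines a homomorphism $\phi\colon T\to\widehat T$ and the \emph{commutator form}
\[ Q(a,b)=c_1(\Lambda)\big((a,0),(0,b)\big),\qquad a,b\in H_1(T,\BZ), \]
which is invariant under the complex structure $J$.

After replacing $T$ by its cover under multiplication by a suitable integer, the gerbe is trivial and $\CK$ is an object of $D^b(T)\otimes\End(\CC)$. Then
\begin{equation}\label{eq:P}
\CK_x\circ\CK_y\cong\CP\otimes\CK_{x+y}
\end{equation}
for a line bundle $\CP$ on $T\times T$ which is trivial on the axes. If $\beta$ is the bilinear form of $\CP$, then $Q=\beta+\beta^t$. Hence $Q$ is symmetric. Tensoring $\CK$ with a line bundle $\CL$ subtracts the alternating form $c_1(\CL)$ from $\beta$, so on a further cover we can arrange that $\beta=Q/2$. We call such a family \emph{normalized}. It is unique up to $\Pic^0(T)$.

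We identify the rational homology of $T$ with that of its covers, and put
\[ \omega(a,b)=\tfrac12Q(Ja,b). \]
This is a real $(1,1)$-class. It is K\"ahler if and only if $Q$ is positive definite.

\subsection{Action on Hochschild homology}
Let $S$ be an abelian variety, possibly a point. A family $\CF\in D^b(S)\otimes\End(\CC)$ induces a map $\HH_\bullet(\CC)\to\HH_\bullet(S)\otimes\HH_\bullet(\CC)$ of degree zero. We let
\[ Z_\pm(\CF)\in\bigoplus_pH^{p,p}(S) \]
be its diagonal matrix coefficient on the line $\HH_{\pm n}(\CC)$. For a single functor this is the eigenvalue on that line.

\begin{lemma}\label{lem:Z}
A normalized family $\CK$ over $T$ satisfies $Z_\pm(\CK)=e^{\pm i\omega}$. Hence for $\CG\in D^b(S\times T)$ we have
\[ Z_\pm\big(\pr_{S\ast}(\CG\otimes\CK)\big)=\pr_{S\ast}\big(\ch(\CG)e^{\pm i\omega}\big). \]
\end{lemma}
\begin{proof}
Let $R\subset H^\ast(T\times T,\BC)$ be the subring of classes with no K\"unneth component in $H^\ast(T)\otimes H^{0,1}(T)$. Since $\HH_{n+1}(\CC)=0$, the class $Z_+(\CK_x\circ\CK_y)$ lies in $R$. By \eqref{eq:P} it equals $e^{c_1(\CP)}\add^\ast Z_+(\CK)$, where $\add$ is the addition map.

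If $J\bar v=-i\bar v$, then $\frac12Q(a,\bar v)+i\omega(a,\bar v)=0$ for all $a$. Thus $c_1(\CP)+i\,\add^\ast\omega$ lies in $R$, and so does $\add^\ast(Z_+(\CK)e^{-i\omega})$. This says that $Z_+(\CK)e^{-i\omega}$ is killed by contraction with every $\bar v$. It is a sum of $(p,p)$-classes with constant term $1$, so it equals $1$. The case of $Z_-$ is the same with $H^{1,0}$ in place of $H^{0,1}$. The last formula follows by Riemann--Roch.
\end{proof}

\subsection{Descent to the equivariant category}
\begin{lemma}\label{lem:descent}
Let a finite group $G$ act on $\CC$ with $\CC_G$ Calabi--Yau, and let $T\subset\Aut^0(\CC)$ be an abelian subvariety fixed pointwise by conjugation with $G$. Then a cover of $T$ carries families $\CK$ and $\CK'$ of auto-equivalences of $\CC$ and $\CC_G$ with $p\CK'\cong\CK p$ and $\CK'q\cong q\CK$. The family $\CK'$ defines a homomorphism to $\Aut^0(\CC_G)$ with the same commutator form as $\CK$.
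\end{lemma}
\begin{proof}
Conjugation by $\rho_g$ changes $\CK$ by a line bundle. This defines a homomorphism $G\to\Pic(T)$, which becomes trivial on a cover. The isomorphisms $\CK\rho_g\cong\rho_g\CK$ are then unique up to a constant, and we choose them to be the identity at $0\in T$. They satisfy the cocycle condition and are compatible with \eqref{eq:P}, because this holds at the origin. So $\CK$ is a family of $G$-functors, and the induced family $\CK'$ satisfies \eqref{eq:P} with the same $\CP$.
\end{proof}

\subsection{Eigenobjects}
Let $L,M\to\Aut^0(\CC)$ be homomorphisms from abelian varieties carrying families $\CK^L$ and $\CK^M$. A non-zero object $F$ is an \emph{$L$-eigenobject} of character $\xi\in\Pic(L)$ if $\CK^L(F)\cong\xi\boxtimes F$. Then $\tau_bF$ is again an eigenobject for $b\in M$, and its character differs from $\xi$ by the restriction of the commutator bundle $\Lambda$ to $L\times\{b\}$.

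\begin{lemma}\label{lem:eigen}
Let $F$ and $F'$ be $L$-eigenobjects.
\begin{enumerate}
\item[(a)] If $\Ext^\bullet(F',F)\neq0$, then $F$ and $F'$ have the same character.
\end{enumerate}
Assume further that $Q$ pairs $H_1(L,\BQ)$ and $H_1(M,\BQ)$ perfectly.
\begin{enumerate}
\item[(b)] If the characters agree, then $\sHom(F',\CK^MF)\in D^b(M)$ is a direct sum of shifted skyscraper sheaves. In particular, $\Ext^\bullet(F',\tau_bF)$ is a free $\bigwedge^\bullet\Lie M$-module for all $b\in M$.
\item[(c)] If the free module $\Ext^\bullet(F,F)$ has rank one, then the objects $\tau_bF$ define an equivalence $D^b(M/M_F,\alpha)\cong\CC$. Here $M_F$ is the stabilizer of $F$, which is finite, and $\alpha$ is a Brauer class.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Applying $\CK^L$ gives $\Ext^\bullet(F',F)\otimes\CO_L\cong\Ext^\bullet(F',F)\otimes\xi\otimes\xi'^{-1}$.

(b) Call the complex $\CH$. Applying $\CK^L$ gives $\pr_M^\ast\CH\cong\pr_M^\ast\CH\otimes\Lambda$ on $L\times M$. The bundle $\Lambda$ is the pullback of the Poincar\'e bundle along an isogeny $f\colon L\to\widehat M$. Pushing forward to $L$, we find that the Fourier transform $\widehat\CH$ satisfies $f^\ast\widehat\CH\cong R\Gamma(\CH)\otimes\CO_L$. Since $\widehat\CH$ is a summand of $f_\ast f^\ast\widehat\CH$, it is a sum of shifted line bundles of degree zero. This proves the first claim. The second follows because $\CO_b\otimes\CO_b$ is free over $\Ext^\bullet(\CO_b,\CO_b)=\bigwedge^\bullet\Lie M$.

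(c) We have $\Ext^\bullet(\tau_bF,\tau_bF)=\bigwedge^\bullet\Lie M$ for all $b$, so $\dim M=n$ by Serre duality. Let $\eta$ generate $\bigwedge^n\Lie M$. Suppose that $\Ext^\bullet(F,\tau_bF)\ne0$. By (a) the point $b$ lies in the finite kernel of $M\to\widehat L$. By (b) there is $x\in\Ext^j(F,\tau_bF)$ with $\eta x\neq0$, and Serre duality gives $y\in\Ext^{-j}(\tau_bF,F)$ with $\eta xy\neq0$. Then $xy$ is a non-zero scalar, so $F\cong\tau_bF[j]$. As $b$ has finite order, $j=0$ and $b\in M_F$.

Simple objects without negative self-extensions form a $\BG_m$-gerbe over an algebraic space \cite[Sec.\ 3]{TV}, so $\CK^MF$ descends to a twisted family over $M/M_F$. We have just seen that the associated functor is fully faithful on skyscraper sheaves. Hence it is fully faithful \cite[Thm.\ 2.3]{Br1}. Its image is admissible, and a Calabi--Yau category has no non-trivial semi-orthogonal decomposition.
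\end{proof}

\section{Categories of abelian type}\label{sec:abelian type}
\subsection{The category of endofunctors}
\begin{defn}
A Calabi--Yau category $\CC$ of dimension $n$ is of \emph{abelian type} if $\Aut^0(\CC)$ is an abelian variety of dimension $2n$ with non-degenerate commutator form.
\end{defn}

The category $D^b(A,\alpha)$ is of abelian type. Here $\Aut^0$ is an extension of $A$, acting by translations, by $\widehat A$, acting by tensor product. The subvariety $\widehat A$ is isotropic and is paired with $A$ by the Poincar\'e bundle \cite{Po1}. For $\CC=D^b(A)$ the equivalence below is due to Orlov \cite{Orlov}.

\begin{prop}\label{prop:Psi}
Let $\CC$ be Calabi--Yau of dimension $n$, and assume that $B=\Aut^0(\CC)$ is an abelian variety on which $Q$ is non-degenerate. Then $\dim B\le2n$. If equality holds, then the universal twisted family defines an equivalence
\[ \Psi\colon D^b(B,\gamma)\xrightarrow{\ \cong\ }\End(\CC),\qquad\CO_b\mapsto\tau_b, \]
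and the lattice $(H_1(B,\BZ),Q)$ is unimodular.
\end{prop}
\begin{proof}
We apply Lemma~\ref{lem:eigen} to $\End(\CC)$. Let $L=B$ act by conjugation, for which no twist occurs, and let a cover $M$ of $B$ act by left composition. They are paired by $Q$, and $\id$ is an $L$-eigenobject. So $\HH^\bullet(\CC)$ is free over $\bigwedge^\bullet\Lie B$. Since it lies in degrees $0,\dots,2n$ and $\HH^0(\CC)=\BC$, we get $\dim B\leq2n$, and in case of equality the rank is one. This gives $\Psi$.

Under $\Psi$, conjugation by $\tau_b$ becomes tensor product with $\phi(b)$. If $\phi(b)=0$, this conjugation is isomorphic to the identity of $\CC^{\mathrm{op}}\otimes\CC$. The K\"unneth formula then gives $\Ext^\bullet(\id,\tau_b)\neq0$, so $b=0$. Hence $\phi$ is an isomorphism.
\end{proof}

By the \emph{support} of an endofunctor $X$ we mean the support of $\Psi^{-1}(X)$, which is the set of $b$ with $\Ext^\bullet(\tau_b,X)\ne0$. By \eqref{eq:P}, composition corresponds under $\Psi$ to a twisted convolution on $B$.

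\subsection{Isotropic subvarieties}
\begin{prop}\label{prop:reconstruct}
Let $\CC$ be of abelian type, and let $L\subset B=\Aut^0(\CC)$ be an abelian subvariety of dimension $n$ on which $Q$ vanishes. Then $\CC\cong D^b(A',\alpha')$ with $A'$ isogenous to $B/L$.
\end{prop}
\begin{proof}
Let $M\subset B$ be a complementary abelian subvariety. Then $Q$ pairs $L$ and $M$ perfectly. Replace both by covers carrying normalized families. On $L\times L$ the bundle $\CP$ is trivial. Hence for $F_0\neq0$ and $\xi\in\Pic^0(L)$ the object $F_1=R\Gamma(L,\xi^{-1}\otimes\CK^LF_0)$ satisfies $\CK^LF_1\cong\xi\boxtimes F_1$. It is non-zero for some $\xi$, since the Fourier transform of $\sHom(F_0,\CK^LF_0)$ is non-zero. The functor $\xi\boxtimes(-)$ preserves indecomposability, so by Krull--Schmidt an indecomposable summand $F$ of $F_1$ is an eigenobject too.

The graded local algebra $R=\Ext^\bullet(F,F)$ is free over $\bigwedge^\bullet\Lie M$. Its rank is $\dim\eta R$, where $\eta\in\HH^n(\CC)$ is the product of a basis of $\Lie M$. By Lemma~\ref{lem:eigen}(c) it is enough to show that $\eta$ kills the radical of $R$. By Serre duality this follows if $\tr(\eta a)=0$ for every nilpotent $a\in\Hom(F,F)$.

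Now $\tr(\eta a)$ is the pairing of $\eta\in\HH^n(\CC)\cong\HH_0(\CC)^\vee$ with the class $[a]\in\HH_0(\CC)$. The element $[a]\otimes[a]$ is the class of the nilpotent endomorphism $a\boxtimes a$ in $\CC^{\mathrm{op}}\otimes\CC\cong D^b(B,\gamma)$. This category has a bounded $t$-structure, so $a\boxtimes a$ is an iterated extension of zero endomorphisms (Section~\ref{subsec:conventions}). Classes in $\HH_0$ are additive, hence $[a]=0$.
\end{proof}

\section{Twisted sectors and reflections}\label{sec:sectors}
Let $\CD$ be of abelian type and of dimension $n$. Put $B=\Aut^0(\CD)$ and $V=\Lie B$.

\subsection{Hochschild cohomology with coefficients}
Let $\Phi$ be an auto-equivalence, and let $g$ be its action on $B$ by conjugation. It preserves $Q$. Assume that $g^r=1$. We write $B^g$ for the identity component of the fixed locus and put
\[ B_g=(1-g)B,\qquad N_g=(H_1(B_g,\BZ),Q),\qquad m=\dim B_g. \]
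The subvarieties $B^g$ and $B_g$ are orthogonal complements. Decompose $\Lie B_g$ into orthogonal lines $\BC e_j$ with
\[ Q(e_j,e_j)=2\epsilon_j,\qquad ge_j=e^{2\pi i\epsilon_j\theta_j}e_j,\qquad\epsilon_j=\pm1,\quad0<\theta_j<1, \]
and let $a_\pm$ be the sum of the $\theta_j$ with $\epsilon_j=\pm1$.

\begin{prop}\label{prop:sector}
\begin{enumerate}
\item[(a)] $\Psi^{-1}(\Phi)$ is a shift of a twisted vector bundle on a coset of $B_g$. In particular, $\Phi^r\cong\tau_c[k]$ for some $c\in B$ and $k\in\BZ$, and $\HH^\bullet(\CD,\Phi)\neq0$ if and only if the coset is $B_g$.
\item[(b)] If $\HH^\bullet(\CD,\Phi)\neq0$, its lowest non-zero degree is $a_++a_--k/r$.
\item[(c)] If moreover $k=0$, then $\Phi$ acts on $\HH_n(\CD)$ by $e^{2\pi ia_-}$, and the dimension $\mu$ of the lowest group satisfies
\[ \mu^2=\det(1-g\,|\,N_g)\,/\,|\disc N_g|. \]
\end{enumerate}
\end{prop}
\begin{proof}
(a) Both $\Phi$ and the $\tau_b$ are eigenobjects for conjugation by $B^g$. Since $\phi$ is an isomorphism, the kernel of $B\to\widehat{B^g}$ is connected and equal to $B_g$. By Lemma~\ref{lem:eigen}(a) the support of $\Phi$ therefore lies in one coset of $B_g$. After composing with some $\tau_b$ we may assume that the support contains $0$.

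Pull back along multiplication by an integer to obtain a normalized family $\CK$ on $B$. The pullback of $\Psi^{-1}(\Phi)$ is $X=\sHom(\CK,\Phi)[2n]$. By Lemma~\ref{lem:eigen}(b) and duality, $X|_{B^g}$ is a sum of shifted skyscraper sheaves. The families $\Phi\CK_y\Phi^{-1}$ and $\CK_{gy}$ are both normalized, so they agree up to $\Pic^0$. Apply the functors $\CK_{gy}\circ(-)\circ\CK_y^{-1}$ to $\sHom(\CK_z,\Phi)$. This shows that the pullback of $X$ along the isogeny
\[ B_g\times B^g\to B,\qquad(y,z)\mapsto(g-1)y+z \]
is the tensor product of $\pr_2^\ast(X|_{B^g})$ with a line bundle. Its summand supported on $Y=B_g\times\{0\}$ is thus $\CL\otimes U$, for a line bundle $\CL$ on $Y$ and a graded vector space $U$. By \eqref{eq:P}, $\CL$ is numerically equivalent to the pullback of $\CP^{-1}$ along $y\mapsto((g-1)y,y)$. Viewing $\delta=c_1(\CL)$ as a rational class on $B_g$, we get
\[ \delta\big((g-1)a,(g-1)b\big)=\tfrac12Q\big((g^{-1}-g)a,b\big). \]
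Hence $\delta$ and $\omega$ are diagonal in the basis $e_j$, with
\begin{equation}\label{eq:delta}
\delta(e_j,Je_j)=-\cot\pi\theta_j,\qquad\omega(e_j,Je_j)=\epsilon_j.
\end{equation}

Pull $\CK$ back to $Y$ and put $\Theta=R\Gamma(Y,\CL\otimes\CK)$. By the projection formula, $\Theta\otimes U$ is a summand of a sum of functors $\Psi(\Psi^{-1}(\Phi)\otimes\xi)$ with $\xi\in\Pic^0(B)$. These are conjugates of $\Phi$, so they have the form $\tau_b\Phi$. No $\tau_b$ is a non-trivial shift, so $U=\BC^\mu[-s]$ for some $\mu$ and $s$. This proves that $\Psi^{-1}(\Phi)[s]$ is a twisted bundle of rank $\mu$ on $B_g$. The claim on $\Phi^r$ is the case $g=1$. Comparing ranks, we also see that $\Theta[-s]$ is a sum of $\deg(Y/B_g)/\mu$ functors $\tau_b\Phi$.

(b) By (a), the lowest group of $\Ext^\bullet(\CO_0,\Psi^{-1}\Phi)$ has degree $m+s$ and dimension $\mu$. To find $s$, note that $\Theta^r=R\Gamma(Y,\add_\ast\CL_r\otimes\CK)$, where
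\[ \CL_r=\CL^{\boxtimes r}\otimes\bigotimes_{u<v}\pr_{uv}^\ast\CP\ \in\Pic(Y^r). \]
Since $\Theta^r$ is a sum of functors $\tau_b[k+rs]$, the bundle $\CL_r$ has cohomology exactly in degree $-k-rs$.

By \eqref{eq:delta}, the hermitian form of $\CL_r$ is the orthogonal sum over $j$ of the $r\times r$ matrices $-\cot(\pi\theta_j)+i\epsilon_jS$, where $S$ is skew-symmetric with all entries above the diagonal equal to $1$. We have $S=R+\dots+R^{r-1}$ for the signed cyclic shift $R$ with $R^r=-1$. So the eigenvalues of $\pm iS$ are $\cot\frac{(2u-1)\pi}{2r}$ for $1\le u\le r$. As $r\theta_j\in\BZ$, the $j$-th block is non-degenerate with $r(1-\theta_j)$ negative eigenvalues. Mumford's index theorem \cite[\S16]{Mumford} gives $-k-rs=r\sum_j(1-\theta_j)$, which is the claim.

(c) Let $v$ be the covolume of $N_g$ for the metric in which the $e_j,Je_j$ are orthonormal. Lemma~\ref{lem:Z}, applied to $\Theta$, gives
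\[ Z_+(\Phi)=(-1)^s\mu\int_{B_g}e^{\delta+i\omega}=(-1)^{m+s}\mu v\prod_j\frac{e^{-\pi i\epsilon_j\theta_j}}{\sin\pi\theta_j}. \]
The left hand side is a root of unity. Its argument is $2\pi a_-$ by (b). Taking absolute values gives the formula for $\mu$, because $|\disc N_g|=4^mv^2$ and $\det(1-g|N_g)=\prod_j(2\sin\pi\theta_j)^2$.
\end{proof}

If $\Phi$ has finite order, then $k=0$. If also $\Phi\not\cong\id$, the proposition gives $\HH^{\le0}(\CD,\Phi)=0$. By \eqref{eq:perry}, the equivariant category of an effective action is therefore connected.

Note also that $\Phi$ of finite order is trivial on $\HH_\bullet(\CD)$ if and only if it is trivial on $V$. Indeed, in the second case $\Phi\cong\tau_b$, and conversely $V$ acts faithfully on $\HH_\bullet(\CD)$.

\subsection{Reflections}
Reflections of $\CD$ are defined as in the introduction. Let $K=\BQ(\sqrt{-d})$ be an imaginary quadratic field. We say that an abelian variety is of \emph{type $K$} if $\sqrt d\,J$ preserves its rational homology. Equivalently, it is isogenous to a power of an elliptic curve with complex multiplication by $K$.

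\begin{prop}\label{prop:reflection}
Let $\Phi$ be a reflection. Then $Q$ is definite on $B_g$ and $\sum_j\theta_j=1$, so that $m\geq2$. Moreover, $B_g$ is of type $K$ for a field $K$ of discriminant $\not\equiv1\bmod24$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:sector}, $a_+$ and $a_-$ are non-negative integers with sum $1$. This is the first claim.

Choose a polarization $\lambda$ of $B_g$ and put $u=\lambda^{-1}\phi\in\End(B_g)_\BQ$. It is skew-adjoint, so its set $\Sigma$ of eigenvalues on $\Lie B_g$ lies in $i\BR$. Definiteness of $Q$ means that $\Sigma$ lies in $i\BR_{>0}$ or in $i\BR_{<0}$. Being a reflection is an algebraic condition, so it is preserved under base change by any automorphism $\sigma$ of the field $\BC$. Hence $\sigma(\Sigma)$ lies in one half-axis as well. The set $\Sigma\sqcup\overline\Sigma$ is the spectrum of $u$ on $H_1(B_g,\BQ)$ and is $\sigma$-stable, so $\sigma(\Sigma)$ equals $\Sigma$ or $\overline\Sigma$. The $i$-eigenspace of $J$ is the sum of the eigenspaces of $u$ for $\Sigma$. It is therefore defined over an imaginary quadratic field $K$, and $B_g$ is of type $K$.

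It remains to show that $2$ and $3$ do not both split in $K$. Let $f\in K[t]$ be the characteristic polynomial of $g$ on $\Lie B_g$.

Suppose that $f\in\BQ[t]$. Then $\sum\theta_j=m/2$, so $m=2$ and $f(1)\in\{1,2,3,4\}$. By Proposition~\ref{prop:sector}(c), $\disc N_g$ divides $f(1)^2$. The quadratic space $N_g\otimes\BQ$ comes from a definite hermitian plane over $K$, so it is similar to the norm form of a definite quaternion algebra containing $K$. At primes $\ge5$ the lattice is unimodular of rank $4$, hence isotropic. So the algebra ramifies at $2$ or $3$, and this prime does not split in $K$.

Suppose that $f\notin\BQ[t]$. Then for some $e$ we have $K\subset\BQ(\zeta_e)$, and at least $\varphi(e)/2$ primitive $e$-th roots of unity are roots of $f$. From $\sum\theta_j=1$ we get $1+2+\dots+\varphi(e)/2\le e$, so $\varphi(e)^2/e<8$. Assume that $\disc K\equiv1\bmod24$. Then $D=|\disc K|$ is a squarefree divisor of $e$ with $D\equiv23\bmod24$. It is either a prime $\geq23$, or a product of at least two primes $\ge5$, one of which is $\geq11$. In both cases $\varphi(D)^2/D>21$. But $\varphi(e)^2/e\ge\varphi(D)^2/(2D)$, a contradiction.
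\end{proof}

The \emph{type} of a reflection is the pair consisting of $K$ and the sign of $Q$ on $B_g$.

\begin{lemma}\label{lem:rotation}
A Calabi--Yau auto-equivalence $\Phi$ acts trivially on $\HH^\bullet(\CD,\Phi)$ by conjugation.
\end{lemma}
\begin{proof}
Cap product with the invariant generator of $\HH_n(\CD)$ identifies this space equivariantly with Hochschild homology with coefficients in $\Phi$. There the action $T$ of $\Phi$ is trivial by the paracyclic identity $1-T=bB+Bb$, see \cite{GJ}.
\end{proof}

\section{Groups generated by reflections}\label{sec:reflection groups}
Let $G$ act effectively on a category $\CD$ of abelian type. In this section we assume that $G$ is generated by reflections of one type, with field $K=\BQ(\sqrt{-d})$. Put $Y=\sum_{g\in G}B_g$. This is the orthogonal complement of the identity component $B^G$ of the fixed locus, and it is of type $K$. There is a $G$-invariant orthogonal decomposition of $V$ into a positive and a negative definite subspace, and all the generators act trivially on the same summand. So $Q$ is definite on $Y$.

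Our goal is the following result.

\begin{thm}\label{thm:core}
The group $\Aut^0(\CD_G)$ is an abelian variety. Up to isogeny it is the orthogonal sum of $B^G$ and an abelian variety $T$ of type $K$. The commutator form is definite on $T$, of the same sign as on $Y$.
\end{thm}

We assume that $Q$ is positive on $Y$ and write $Z=Z_-$. In the negative case one uses $Z_+$ and replaces $\omega$ by $-\omega$.

\subsection{Stability conditions}
We need the following known facts. Let $E$ be an elliptic curve.
\begin{enumerate}
\item[(S1)] A stability condition fixed by a finite group induces one on the equivariant category, for which an object is semistable if and only if its underlying object is \cite{MMS}. The underlying object of a stable object is polystable \cite[Lem.\ 4.3]{BO}. By adjunction, a given stable factor thus occurs in only finitely many stable equivariant objects.
\item[(S2)] A numerical stability condition on $E^m$ is fixed by translations and by $\Pic^0$ \cite[Thm.\ 3.5.1]{Po2}. The skyscraper sheaves are stable of the same phase \cite[Thm.\ 1.1]{FLZ}. This phase and the central charge determine the stability condition \cite[Thm.\ 1.1]{LMPSZ}.
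\item[(S3)] Suppose that the central charge $Z$ has discrete image. Then being semistable of a given phase is an open condition in families over a smooth base, by the open heart property \cite[Prop.\ 3.3.2]{AP}. If $\CG$ is a family of semistable objects of one phase over a smooth projective curve $C$, then
\[ \operatorname{Im}\big(-Z(R\Gamma(C,\CG))/Z(\CG_c)\big)\ge0, \]
with equality only if the general members have the same stable factors. This is the positivity lemma \cite[Lem.\ 3.3]{BM}, whose proof via \cite{AP} applies to any discrete central charge.
\end{enumerate}

Let $H_j$ be the class on $E^m$ of a fiber of the $j$-th projection. The rescaling by isogenies in the next proof is borrowed from \cite{BMS,Li}.

\begin{lemma}\label{lem:existence}
For all $a\in\BR^m_{>0}$ there is a numerical stability condition on $E^m$ with central charge $\int e^{-i\sum a_jH_j}\ch$.
\end{lemma}
\begin{proof}
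Consider the set of $a$ for which there is one with the support property for the lattice of the numbers $\int H_{j_1}\cdots H_{j_s}\ch$. It contains $(1,\dots,1)$ by \cite[Thm.\ 5.9]{Liu} and \cite[Thm.\ 4.5]{LMPSZ}, and it is open by the deformation theorem \cite{Br2}. By (S1) and (S2), stability conditions can be induced in both directions along the isogeny $(k_1,\dots,k_m)$ of $E^m$. Up to a positive factor in the central charge, this replaces $a_j$ by $k_j^{\pm2}a_j$. So the set is invariant under a dense subgroup of $\BR_{>0}^m$.
\end{proof}

The next lemma is a variant of \cite[Thm.\ 3.5.1]{Po2}.

\begin{lemma}\label{lem:connected}
Let an abelian variety act by a family of auto-equivalences $\tau_t$ on a category with a stability condition. If being semistable of a given phase is open in families, then every $\tau_t$ preserves the slicing.
\end{lemma}
\begin{proof}
Let $X$ be semistable. For general $u$, the functor $\tau_u$ sends each Harder--Narasimhan factor of $\tau_tX$ to a semistable object of the same phase, since this holds for $u=0$. For general $u$ the object $\tau_u\tau_tX$ is also semistable of the phase of $X$, since this holds for $u=-t$. So $\tau_tX$ has only one factor, and it has the phase of $X$.
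\end{proof}

\subsection{Endofunctors supported on $Y$}
Let $\CE\subset\End(\CD)$ be the full subcategory of functors supported on $Y$. It is closed under composition. It contains the generating reflections by Proposition~\ref{prop:sector}(a), and hence all $\rho_g$.

The addition map $Y\times B^G\to B$ is \'etale and pulls $\gamma$ back to the product of its restrictions. Choosing \'etale coordinates at $0\in B^G$ we get
\[ \CE\cong\Nil_k(D^b(Y,\gamma)),\qquad k=\dim B^G. \]
Let $\pi\colon\CE\to D^b(Y,\gamma)$ be the forgetful functor. It is a left inverse of the functor $\iota\colon D^b(Y,\gamma)\to\CE$ given by pushforward to $B$.

An orthogonal $K$-basis of $H_1(Y,\BQ)$ gives an isogeny $\nu\colon E^m\to Y$ with $\nu^\ast\omega=\sum a_jH_j$ and $a_j\in\sqrt d\,\BQ_{>0}$. We may assume that $E^m$ carries a normalized family, which trivializes $\nu^\ast\gamma$. For every family $\CF$ of objects of $\CE$ over an abelian variety $S$ we then have
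\begin{equation}\label{eq:charge}
\deg(\nu)\,Z(\CF)=\pr_{S\ast}\Big(\ch(\nu^\ast\pi\CF)\,e^{-i\sum a_jH_j}\Big).
\end{equation}
Indeed, $\CF$ and $\iota\pi\CF$ have the same class in $K$-theory. Moreover, $\iota\nu_\ast\nu^\ast\pi\CF$ is a sum of $\deg(\nu)$ conjugates of $\iota\pi\CF$ by points of $B$, and Lemma~\ref{lem:Z} applies to it.

\begin{lemma}\label{lem:invariant}
There is a stability condition $\sigma$ on $E^m$ with discrete central charge which induces, via the functor $\nu^\ast\pi$, a stability condition on $\CE$ fixed by left and right composition with all $\rho_g$.
\end{lemma}
\begin{proof}
Let $\sigma$ be given by Lemma~\ref{lem:existence} for the above $a_j$. Its central charge takes values in a finitely generated subgroup of $K$, which is discrete in $\BC$. The category $D^b(Y,\gamma)$ is the equivariant category for an action of $\ker\nu$ on $D^b(E^m)$ by translations and line bundles. These line bundles lie in $\Pic^0$, as $\ker\nu$ is finite. So $\sigma$ induces a stability condition $\sigma_Y$ on $D^b(Y,\gamma)$. It lifts along $\pi$ to $\CE$, where the semistable objects of a given phase are the iterated extensions of objects $\iota F$, with $F$ semistable of that phase.

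Let $\Phi$ be left or right composition with one of the generating reflections. By Proposition~\ref{prop:sector}(a) this reflection lies in the image of $\iota$. So $\Phi\iota\cong\iota\Phi_Y$, where $\Phi_Y$ is a twisted convolution on $Y$. Since $\Phi_Y^j\cong\pi\Phi^j\iota$, the functor $\Phi_Y$ is an auto-equivalence of finite order. Since reflections are Calabi--Yau, it preserves the central charge by \eqref{eq:charge}. We have to show that it fixes $\sigma_Y$.

By (S3) and Lemma~\ref{lem:connected}, the stability condition $\Phi_Y\sigma_Y$ is fixed by $\Pic^0(Y)$. Now $D^b(E^m)$ is the equivariant category of $D^b(Y,\gamma)$ for the group $\ker\widehat\nu\subset\Pic^0(Y)$, with forgetful functor $\nu_\ast$. So $\Phi_Y\sigma_Y$ induces a stability condition $\sigma'$ on $E^m$, from which it is recovered via $\nu^\ast$. After rescaling, $\sigma'$ and $\sigma$ have the same discrete central charge. By (S2) they differ by an even shift, and hence so do $\Phi_Y\sigma_Y$ and $\sigma_Y$. The shift is zero because $\Phi_Y$ has finite order.
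\end{proof}

By \eqref{eq:perry}, $\CE'=\CE_{G\times G}$ is the full subcategory of $\End(\CD_G)$ of functors $X$ with $pXq\in\CE$. It is closed under composition, since $\id$ is a summand of $qp$. By (S1) it carries an induced stability condition.

The identity of $\CD_G$ is stable in $\CE'$. Indeed, an equivariant object is stable if its underlying object is a sum of pairwise distinct stable objects which the group permutes transitively. This applies first to $\CO_0\in D^b(Y,\gamma)$ by (S2). Hence $\id=\iota\CO_0$ and all $\rho_g$ are stable in $\CE$, and it applies again to $pq=\bigoplus\rho_g$.

\subsection{Proof of Theorem~\ref{thm:core}}
Write $\Gamma=\Aut^0(\CD_G)$. By Lemma~\ref{lem:descent}, a cover $L$ of $B^G$ maps to $\Gamma$, with central image. Commutators with $L$ define a homomorphism $\Gamma\to\widehat L$ whose restriction to $L$ is an isogeny. Let $T$ be the identity component of its kernel. Then $L\times T\to\Gamma$ is an isogeny.

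\medskip
\noindent\emph{Step 1. We have $\tau_t\in\CE'$ for all $t\in T$.}
The functor $p\tau_tq$ is an eigenobject of trivial character for conjugation by $L$. By Lemma~\ref{lem:eigen}(a) it is supported on the kernel of $B\to\widehat L$, which is a finite union of cosets of $Y$. The action of $G\times G$ preserves the subcategory supported on each coset, and $\tau_t$ is indecomposable. So exactly one coset occurs. This splits $T$ into finitely many disjoint closed subsets. Since $T$ is connected, the coset is always $Y$.

\medskip
\noindent\emph{Step 2. The group $T$ is an abelian variety.}
Otherwise, by Chevalley's theorem, it contains a subgroup $U$ isomorphic to $\BG_a$ or $\BG_m$. The gerbe is trivial on $U$, so we have a family $\CK\in D^b(U)\otimes\CE'$. The obstruction to extending its class in $K_0$ over $\BP^1\supset U$ lies in one or two copies of $K_{-1}(\Nil_1(\CE'))$. This group is zero, since $K_{-1}$ vanishes for every category with a bounded $t$-structure \cite[Thm.\ 1.1]{AGH}. As $\HH_\bullet(\BP^1)$ lies in degree $0$, the map
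\[ \CK_\ast\colon\HH_\bullet(\CD_G)\to\HH_\bullet(U)\otimes\HH_\bullet(\CD_G) \]
takes values in $\HH_0(U)\otimes\HH_\bullet(\CD_G)$. It is injective, as one sees by restricting to the origin.

Let $0\ne v\in\Lie U\subset\HH^1(\CD_G)$, and let $\partial\in\HH^1(U)$ be the corresponding invariant vector field. Up to sign, both act on $\CK$ by its Kodaira--Spencer class. Naturality of the cap product gives $\CK_\ast(v\cap x)=\pm\,\partial\cap\CK_\ast(x)=0$ for all $x$. Taking for $x$ a generator of $\HH_n(\CD_G)$ we get $v=0$, a contradiction.

\medskip
\noindent\emph{Step 3. The form $Q$ is positive definite on $T$, and $T$ is of type $K$.}
Replace $T$ by a cover with a normalized family $\CK$. Write $\omega_T$ for its class $\omega$ and put
\[ \CG=\nu^\ast\pi(p\CK q)\in D^b(T\times E^m). \]
The functors $q$ and $p$ induce maps between the lines $\HH_{-n}(\CD)$ and $\HH_{-n}(\CD_G)$ whose composition is multiplication by $|G|$. Hence $Z(p\CK q)=|G|\,Z(\CK)$. Lemma~\ref{lem:Z} for $\CD_G$ and \eqref{eq:charge} give
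\begin{equation}\label{eq:key}
\pr_{T\ast}\Big(\ch(\CG)\,e^{-i\sum a_jH_j}\Big)=\deg(\nu)\,|G|\,e^{-i\omega_T}.
\end{equation}
The left hand side lies in $H^\ast(T,K)$. So $\sqrt d\,\omega_T$ is a rational $(1,1)$-class.

By Lemma~\ref{lem:connected}, applied to left composition on $\CE'$, all $\tau_t$ are stable of the same phase. Hence $\CG$ is a family of $\sigma$-semistable objects. By (S1), and since $\pi$ is bijective on stable objects, a given stable object occurs as a factor of $\CG_t$ for only finitely many $t$. So the inequality in (S3) is strict for every non-constant map $C\to T$ from a smooth projective curve. By \eqref{eq:key} its left hand side is $\omega_T\cdot C$.

A rational divisor class on an abelian variety which is positive on all curves is ample. Thus $Q$ is positive definite on $T$. Finally, both $Q$ and $Q(\sqrt d\,J\,\cdot\,,\cdot)=2\sqrt d\,\omega_T$ are rational, so $\sqrt d\,J$ is rational. \qed

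\section{Equivariant categories of abelian varieties}\label{sec:proofs}
\subsection{The criterion}
For a category $\CD$ of abelian type we write $H(\CD)$ for the rational Hodge structure $H_1(\Aut^0(\CD),\BQ)$ together with the form $Q$.

\begin{thm}\label{thm:isometry}
Consider an effective Calabi--Yau action of a finite group $G$ on a category $\CD$ of abelian type and of dimension $n$. Then $\dim\HH^1(\CD_G)\le2n$. If equality holds, then $\CD_G$ is of abelian type and there is a Hodge isometry $H(\CD_G)\cong H(\CD)$.
\end{thm}
\begin{proof}
For each type $\kappa$ let $R_\kappa\subset G$ be the set of reflections of that type. Let $G_\kappa$ be the normal subgroup they generate, and let $Y_\kappa$ and $T_\kappa$ be the abelian varieties of Section~\ref{sec:reflection groups} for this group. Theorem~\ref{thm:core} and Proposition~\ref{prop:Psi} give $\dim T_\kappa\le\dim Y_\kappa$.

The $Y_\kappa$ are orthogonal to $B^G$ and to each other. For different signs this follows from a $G$-invariant decomposition of $V$ into definite subspaces. For different fields it holds because there are no homomorphisms between abelian varieties of different types. By \eqref{eq:perry} we obtain
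\begin{align*}
\dim\HH^1(\CD_G)-\dim V^G&=\sum_\kappa\dim\Big(\bigoplus_{g\in R_\kappa}\HH^1(\CD,\rho_g)\Big)^G\\
&\le\sum_\kappa\dim T_\kappa\le\sum_\kappa\dim Y_\kappa\le\dim V/V^G.
\end{align*}
This is the inequality.

Assume that equality holds. We argue by induction on $|G|$. If $G$ contains no reflection, then $V^G=V$ and the claim follows from Lemma~\ref{lem:descent}.

Otherwise fix a type $\kappa$ which occurs, and put $\CD'=\CD_{G_\kappa}$. We have $\dim T_\kappa=\dim Y_\kappa$, so $\CD'$ is of abelian type. The quadratic spaces $H(\CD')$ and $H(\CD)$ have the same signature by Theorem~\ref{thm:core}, and both contain unimodular lattices by Proposition~\ref{prop:Psi}. So they are isometric over $\BQ$. Witt cancellation of the common summand $H_1(B^{G_\kappa},\BQ)$ shows that $H_1(T_\kappa,\BQ)$ and $H_1(Y_\kappa,\BQ)$ are isometric. Both are hermitian spaces over the same field $K$, and a hermitian space over $K$ is determined by its quadratic form \cite{Jacobson}. Hence there is a $K$-linear isometry between them. It commutes with $J$, so $H(\CD')\cong H(\CD)$.

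By \cite[Prop.\ 3.3]{BO} we have $\CD_G\cong\CD'_{G/G_\kappa}$. Let $p$ and $q$ now refer to $G_\kappa$. The action of $G/G_\kappa$ is Calabi--Yau, since $p$ identifies $\HH_n(\CD')$ with $\HH_n(\CD)$. It is also effective: if $g$ acts on $\CD'$ by a functor isomorphic to $\id$, then $\rho_gpq\cong pq$, so $\rho_g\cong\rho_h$ for some $h\in G_\kappa$. The induction hypothesis finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
For a Calabi--Yau action, \eqref{eq:perry} shows that \eqref{eq:criterion} is equivalent to $\dim\HH^1(\CD_G)=2n$. If this holds, the isometry of Theorem~\ref{thm:isometry} takes $\widehat A$ to an isotropic abelian subvariety of $\Aut^0(\CD_G)$ with quotient isogenous to $A$. We conclude by Proposition~\ref{prop:reconstruct}.

Conversely, let $\CD_G\cong D^b(A',\alpha')$. By \cite[Prop.\ 5.2]{BO}, the Serre functor of $\CD_G$ is $[n]$ followed by the twist with a character $\chi$, which is trivial exactly if the action is Calabi--Yau. So $\dim A'=n$, and the twist with $\chi$ is isomorphic to the identity. Such an isomorphism is a scalar on underlying objects, because $\Hom(p,p)=\Hom(\id,pq)=\BC$. This forces $\chi=1$. Finally, $\dim\HH^1(\CD_G)=2\dim A'=2n$.
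\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:prime}]
The action is effective and $V^G\neq V$. By Theorem~\ref{thm:B} we may assume that $G$ is generated by a reflection $g$. The eigenvalues of $g$ on $\Lie B_g$ together with their conjugates contain all primitive $\ell$-th roots of unity equally often. So $\sum\theta_j=1$ gives $(\ell^2-1)/8\le\ell$ for odd $\ell$, and leaves the possibilities
\[ (\theta_j)=\tfrac12(1,1),\quad\tfrac13(1,2),\quad\tfrac13(1,1,1),\quad\tfrac17(1,2,4). \]
Every non-trivial power of $g$ is supported on $B_g$. By Proposition~\ref{prop:sector}, the number of reflections in $G$ is $1,2,1,3$ respectively, and they all have the same $\mu$. By Lemma~\ref{lem:rotation}, condition \eqref{eq:criterion} becomes $\mu=2,1,3,1$. As $\det(1-g|N_g)=16,9,27,7$, this means $|\disc N_g|=4,9,3,7$.
\end{proof}

\subsection{Cohomologically trivial actions}
The following reduction is a variant of \cite[Thm.\ 4.8]{BO}.

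\begin{lemma}\label{lem:effective}
For any action of a finite group $G$ on $\CD=D^b(A,\alpha)$ there is a finite decomposition $\CD_G\cong\bigoplus_i\CD_{G_i}$, where each $G_i$ acts effectively, by functors isomorphic to some of the $\rho_g$.
\end{lemma}
\begin{proof}
Let $N$ be the normal subgroup of all $g$ with $\rho_g\cong\id$. By \cite[Lem.\ 4.2]{BO} we have $\CD_N=\bigoplus\CD\otimes W_i$ for irreducible projective representations $W_i$ of $N$. The group $G/N$ permutes the summands. By \cite[Prop.\ 3.3, Lem.\ 4.9]{BO}, $\CD_G$ is the sum over the orbits of the categories $(\CD\otimes W_i)_{G_i}$, where $G_i\subset G/N$ is the stabilizer. If $gN\in G_i$ acts on $\CD\otimes W_i\cong\CD$ by $\rho_g'$, the forgetful functor gives $\rho'_g\otimes W_i\cong\rho_g\otimes W_i$. Hence $\rho_g'\cong\rho_g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(a) and (b)]
For (a) we may assume that the action is effective. It is Calabi--Yau and contains no reflection, and $V^G=V$. So Theorem~\ref{thm:B} applies.

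For (b), suppose that $G$ contains a reflection $g$. Since $Q$ is definite on $B_g$ and vanishes on $\widehat A$, the map $B_g\to B/\widehat A=A$ has finite kernel. By Proposition~\ref{prop:reflection} the variety $A$ is then exceptional. So there is no reflection, and \eqref{eq:criterion} gives $V^G=V$.
\end{proof}

\begin{rmk}
For $n=1$ we have $a_\pm<1$. Proposition~\ref{prop:sector}, applied to $\tau_b\rho_g$ for a suitable $b$, then shows that a Calabi--Yau action is cohomologically trivial. Since a curve has trivial Brauer group, Theorem~\ref{thm:A}(a) gives back \cite[Thm.\ 7.1]{BO}.
\end{rmk}

\subsection{The exceptional isogeny classes}
\begin{proof}[Proof of Theorem~\ref{thm:A}(c)]
Let $K=\BQ(\sqrt{-d})$, and let $\ell\in\{2,3\}$ be a prime which does not split in $K$. Then $K$ embeds in the definite quaternion algebra of discriminant $\ell$. This algebra has a maximal order $N$ containing a unit $u$ of order $r$, where $r=4$ if $\ell=2$ and $r=3$ if $\ell=3$. Give $N$ the form $(a,b)=\operatorname{trd}(a\bar b)$. Since $1-u$ has reduced norm $\ell$, the dual lattice is $N^\vee=(1-u)^{-1}N$. Right multiplication by $\sqrt{-d}/\sqrt d$ is a complex structure which makes $S=N_\BR/N$ an abelian surface of type $K$. It suffices to construct an action on $\CD=D^b(A)$ for $A=S\times A_1$, with $A_1$ arbitrary.

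The form $\beta(a,b)=((1-u)^{-1}a,b)$ is integral and $J$-invariant, and $\beta+\beta^t=(\,\cdot\,,\cdot\,)$. So $\beta$ defines a homomorphism $S\to\widehat S$. Its graph is an abelian subvariety $Y\subset B=A\times\widehat A$ whose lattice is $N$, up to the sign of the form. Left multiplication by $u$ is a Hodge isometry of $N$ which is trivial on $N^\vee/N$. It therefore extends, by the identity on $N^\perp$, to a Hodge isometry $g$ of $H_1(B,\BZ)$. We have $B_g=Y$. The eigenvalues of $g$ on $\Lie Y$ are the two primitive $r$-th roots of unity. So $\{a_+,a_-\}=\{0,1\}$, both for $g$ and for $g^{-1}$.

Every Hodge isometry of $H_1(A\times\widehat A,\BZ)$ is induced by an auto-equivalence \cite{Po1,Orlov}. Choose such a lift $\Phi$ of $g$. After composing with a point of $B$, its support is $Y$. Write $\Phi^r\cong\tau_c[k]$. Proposition~\ref{prop:sector}(b) shows that $r$ divides $k$, so after shifting $\Phi$ we have $k=0$. The point $c$ lies in $Y$ and is fixed by $g$, so it is torsion. Hence $\Phi$ has finite order $e$, and $\Phi$ and $\Phi^{-1}$ are distinct reflections by Proposition~\ref{prop:sector}.

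Choose an isomorphism $t\colon\id\to\Phi^e$. Then $\Phi t=\lambda\,t\Phi$ for a scalar $\lambda$, and $\Phi$ generates an action of $G=\BZ/e$ if $\lambda=1$; compare \cite[Sec.\ 2.2, 3.6]{BO}. Take $0\neq x\in\HH^1(\CD,\Phi)$. Lemma~\ref{lem:rotation} gives $\Phi x=x\Phi$, and therefore
\[ (\Phi t)\circ x=(x\Phi^e)\circ t=(\Phi^ex)\circ t=(t\Phi)\circ x. \]
Thus $\lambda=1$.

The resulting action is effective and Calabi--Yau, and it is not cohomologically trivial. By Lemma~\ref{lem:rotation}, each of $\Phi$ and $\Phi^{-1}$ contributes at least $1$ to the left hand side of \eqref{eq:criterion}. The right hand side is $2$, so the inequality of Theorem~\ref{thm:isometry} forces equality. By Theorem~\ref{thm:B}, $\CD_G$ is the derived category of a twisted abelian variety.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AP} D.~Abramovich and A.~Polishchuk, \emph{Sheaves of $t$-structures and valuative criteria for stable complexes}, J. Reine Angew. Math. 590 (2006).
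\bibitem{AGH} B.~Antieau, D.~Gepner and J.~Heller, \emph{$K$-theoretic obstructions to bounded $t$-structures}, Invent. Math. 216 (2019).
\bibitem{BM} A.~Bayer and E.~Macr\`i, \emph{Projectivity and birational geometry of Bridgeland moduli spaces}, J. Amer. Math. Soc. 27 (2014).
\bibitem{BMS} A.~Bayer, E.~Macr\`i and P.~Stellari, \emph{The space of stability conditions on abelian threefolds, and on some Calabi--Yau threefolds}, Invent. Math. 206 (2016).
\bibitem{BO} T.~Beckmann and G.~Oberdieck, \emph{On equivariant derived categories}, arXiv:2006.13626.
\bibitem{BO2} T.~Beckmann and G.~Oberdieck, \emph{Equivariant categories of symplectic surfaces and fixed loci of Bridgeland moduli spaces}, arXiv:2006.13899.
\bibitem{Br1} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999).
\bibitem{Br2} T.~Bridgeland, \emph{Stability conditions on triangulated categories}, Ann. of Math. 166 (2007).
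\bibitem{FLZ} L.~Fu, C.~Li and X.~Zhao, \emph{Stability manifolds of varieties with finite Albanese morphisms}, Trans. Amer. Math. Soc. 375 (2022).
\bibitem{GJ} E.~Getzler and J.~D.~S.~Jones, \emph{The cyclic homology of crossed product algebras}, J. Reine Angew. Math. 445 (1993).
\bibitem{HP} J.~Hotchkiss and A.~Perry, \emph{The period-index conjecture for abelian threefolds and Donaldson--Thomas theory}, arXiv:2405.03315.
\bibitem{Jacobson} N.~Jacobson, \emph{A note on hermitian forms}, Bull. Amer. Math. Soc. 46 (1940).
\bibitem{Lane} T.~Lane, \emph{Twisted derived equivalences between abelian varieties}, arXiv:2601.16871.
\bibitem{Li} C.~Li, \emph{A remark on stability conditions on smooth projective varieties}, arXiv:2601.22994.
\bibitem{LMPSZ} C.~Li, E.~Macr\`i, A.~Perry, P.~Stellari and X.~Zhao, \emph{Stability conditions on products of curves and Hilbert schemes of surfaces}, arXiv:2512.14207.
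\bibitem{LLT} Z.~Li, Z.~Lu and Z.~Tang, \emph{Derived isogenies between abelian varieties}, arXiv:2510.22612.
\bibitem{Liu} Y.~Liu, \emph{Stability conditions on product varieties}, J. Reine Angew. Math. 770 (2021).
\bibitem{MMS} E.~Macr\`i, S.~Mehrotra and P.~Stellari, \emph{Inducing stability conditions}, J. Algebraic Geom. 18 (2009).
\bibitem{MS} E.~Macr\`i and P.~Stellari, \emph{Infinitesimal derived Torelli theorem for K3 surfaces}, Int. Math. Res. Not. (2009).
\bibitem{Mumford} D.~Mumford, \emph{Abelian varieties}, Oxford University Press, 1970.
\bibitem{NSV} K.~S.~Narain, M.~H.~Sarmadi and C.~Vafa, \emph{Asymmetric orbifolds}, Nuclear Phys. B 288 (1987).
\bibitem{Orlov} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002).
\bibitem{Perry} A.~Perry, \emph{Hochschild cohomology and group actions}, Math. Z. 297 (2021).
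\bibitem{Perry2} A.~Perry, \emph{The semiregularity theorem for equivariant noncommutative varieties}, arXiv:2604.00511.
\bibitem{Pertusi} L.~Pertusi, \emph{Noncommutative varieties and stability conditions: an overview}, arXiv:2602.24016.
\bibitem{Po1} A.~Polishchuk, \emph{Symplectic biextensions and a generalization of the Fourier--Mukai transform}, Math. Res. Lett. 3 (1996).
\bibitem{Po2} A.~Polishchuk, \emph{Constant families of $t$-structures on derived categories of coherent sheaves}, Mosc. Math. J. 7 (2007).
\bibitem{Po3} A.~Polishchuk, \emph{Phases of Lagrangian-invariant objects in the derived category of an abelian variety}, Kyoto J. Math. 54 (2014).
\bibitem{TV} B.~To\"en and M.~Vaqui\'e, \emph{Moduli of objects in dg-categories}, Ann. Sci. \'Ec. Norm. Sup\'er. 40 (2007).
\bibitem{Volpato} R.~Volpato, \emph{On symmetries of $\mathcal N=(4,4)$ sigma models on $T^4$}, J. High Energy Phys. (2014).
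\end{thebibliography}

\end{document}
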